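\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Geodesically compatible metrics and companion forms\\ for smooth $\gl$-regular Nijenhuis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $C^\infty$-smooth $\gl$-regular Nijenhuis operator $L$ admits a geodesically compatible metric near every point, however its eigenvalues collide. Bolsinov, Konyaev and Matveev proved this for real analytic $L$. The main step answers their question whether smooth $\gl$-regular Nijenhuis operators can be brought to the first and second companion forms: both forms always exist. We also remove $\gl$-regularity from their description of all compatible metrics in terms of symmetries. Finally, for $\gl$-regular $L$ we show that all smooth curves with cyclic velocity are locally geodesics of compatible metrics if and only if the spectrum of $L$ is real.
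\end{abstract}

\section{Introduction}

A pair of metrics with the same unparametrised geodesics determines a Nijenhuis operator, that is, a $(1,1)$-tensor field $L$ with vanishing Nijenhuis torsion \cite{eqm}. Which Nijenhuis operators arise in this way? Near \emph{algebraically generic} points, where the Jordan type of $L$ is locally constant, the answer is contained in the normal forms of Levi-Civita \cite{LC} and of Bolsinov and Matveev \cite{tams}. The other points are called \emph{singular}. Bolsinov, Konyaev and Matveev \cite[Theorem 1.2]{app5} proved that every $\gl$-regular Nijenhuis operator arises locally, also at singular points, provided that it is real analytic.

Analyticity enters through the companion forms of $L$, which are constructed in \cite{nij3} by the Cauchy--Kovalevskaya theorem. Their existence at singular points of smooth operators is posed as an open problem in \cite[\S 1.3]{nij4} and \cite[\S 3]{app5}. Later work retains an analyticity or genericity assumption: see \cite[\S 3]{stackel} for conservation laws, and the classification of singular points of geodesically equivalent metrics on surfaces by Akpan and Bolsinov \cite{AB}. To our knowledge, the problem was open even in dimension two.

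In this paper we solve it in all dimensions. Theorem \ref{thm:comp} provides both companion forms, and Theorem \ref{thm:metric} provides the metric. Theorem \ref{thm:all} recovers all compatible metrics from one of them, for an arbitrary $L$. Theorem \ref{thm:curves} concerns a statement of the analytic theory that can fail in the smooth category, and determines exactly when it holds.

\subsection{Definitions and results}

All objects are $C^\infty$-smooth, metrics may have any signature, and $\mathsf M$ is a manifold of dimension $n$. A metric $g$ is \emph{geodesically compatible} with a Nijenhuis operator $L$ if $L$ is $g$-self-adjoint and
\begin{equation}\label{eq:compat}
g\bigl((\nabla_\eta L)\xi,\zeta\bigr)=l(\xi)\,g(\eta,\zeta)+l(\zeta)\,g(\eta,\xi),\qquad l=\tfrac12\,\ddd\tr L,
\end{equation}
where $\nabla$ is the Levi-Civita connection of $g$. For invertible $L$ this says that $g$ and $|\det L|^{-1}gL^{-1}$ have the same unparametrised geodesics \cite{eqm}.

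A vector $\xi$ is \emph{cyclic} if $\xi,L\xi,\dots,L^{n-1}\xi$ are linearly independent; cyclic covectors are defined in the same way using $L^*$. The operator $L$ is \emph{$\gl$-regular} if it has a cyclic vector at each point. Equivalently, all its eigenvalues have geometric multiplicity one.

\begin{Theorem}\label{thm:metric}
Let $L$ be a smooth $\gl$-regular Nijenhuis operator on $\mathsf M$. Then every point of $\mathsf M$ has a neighbourhood carrying a smooth metric geodesically compatible with $L$.
\end{Theorem}

The assumption of $\gl$-regularity cannot be dropped, since $\operatorname{diag}(x,y)$ has no compatible metric near the origin \cite{app5}. We do not address the problem of deciding which singular points that are not $\gl$-regular admit one.

Write
$$
\chi(\lambda)=\det(\lambda\,\Id-L)=\lambda^n-\sigma_1\lambda^{n-1}-\dots-\sigma_n .
$$
Following \cite{nij3}, we call $u^1,\dots,u^n$ \emph{first companion coordinates} if
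\begin{equation}\label{eq:comp1}
L^*\ddd u^k=\sigma_k\,\ddd u^1+\ddd u^{k+1},\qquad k=1,\dots,n\quad(\text{with } u^{n+1}=0),
\end{equation}
and \emph{second companion coordinates} if $L^*\ddd u^k=\ddd u^{k+1}$ for $k=1,\dots,n-1$.

A \emph{conservation law} is a form $\ddd f$ such that $L^*\ddd f$ is closed; then all the forms $(L^*)^k\ddd f$ are closed. It is \emph{regular} if $\ddd f$ is cyclic, and in this case $\ddd u^k=(L^*)^{k-1}\ddd f$ defines second companion coordinates. An operator $M$ commuting with $L$ is a \emph{strong symmetry} of $L$ if the tensor
$$
\langle L,M\rangle(\xi,\eta)=M[L\xi,\eta]+L[\xi,M\eta]-[L\xi,M\eta]-LM[\xi,\eta]
$$
vanishes. For $\gl$-regular $L$ we can write $M=h_1L^{n-1}+\dots+h_n\Id$, and the symmetry is \emph{regular} if $\ddd h_1,\dots,\ddd h_n$ are independent. The coefficients of regular symmetries are precisely the systems of first companion coordinates \cite[Theorems 1.2 and 1.3]{nij4}.

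\begin{Theorem}\label{thm:comp}
Near every point, a smooth $\gl$-regular Nijenhuis operator admits a smooth regular symmetry and a smooth regular conservation law. Equivalently, it admits smooth first companion coordinates and smooth second companion coordinates.
\end{Theorem}

\begin{Remark}
The equations for symmetries and conservation laws are linear, but they change type where real eigenvalues collide and leave the real axis. Formal solvability is therefore not enough. There are smooth complex vector fields in the plane that annihilate only constants \cite{Nir73}, and Turiel \cite[\S 8]{turiel} used Lewy's equation to show that a related extension problem for Nijenhuis operators may have no smooth solution. Our proof rests on the fact that the spectral parameter $\lambda$ is a first integral of the relevant complex vector fields. This allows us to replace the system of mixed type by an elliptic system on an auxiliary plane.
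\end{Remark}

The next theorem needs no assumption on the algebraic type of $L$. The `if' part is due to \cite[Theorem 1.3]{app5}, where the `only if' part is proved for $\gl$-regular $L$.

\begin{Theorem}\label{thm:all}
Let $L$ be any Nijenhuis operator and let $g$ be geodesically compatible with it. A metric $\tilde g=gM$ is geodesically compatible with $L$ if and only if $M$ is a strong symmetry of $L$.
\end{Theorem}

In the analytic category, each curve with cyclic velocity is locally a geodesic of some compatible metric \cite[\S 1.1]{app5}. This is why the finite-dimensional reductions constructed in \cite{app5} account for generic Cauchy data of the associated quasilinear system. For smooth curves the situation is as follows.

\begin{Theorem}\label{thm:curves}
For a smooth $\gl$-regular Nijenhuis operator $L$ on $\mathsf M$, the following conditions are equivalent:
\begin{itemize}
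\item[\rm(i)] all eigenvalues of $L$ are real at every point of $\mathsf M$;
\item[\rm(ii)] every germ of a smooth parametrised curve with cyclic velocity is a geodesic of a germ of a metric geodesically compatible with $L$.
\end{itemize}
\end{Theorem}

\section{Proof of Theorems \ref{thm:metric} and \ref{thm:comp}}\label{sec:main}

We use three facts about a smooth Nijenhuis operator $L$ from \cite{nij}. Put $K=\lambda\,\Id-L$. Throughout, $\ddd$ treats $\lambda$ as a constant.
\begin{itemize}
\item[(a)] If the characteristic polynomial of $L(\mathsf p)$ is a product of two coprime real factors, then near $\mathsf p$ the operator is a corresponding direct product $L_1(x)\oplus L_2(y)$ of Nijenhuis operators \cite[Theorem 3.1]{nij}.
\item[(b)] If $L$ has no real eigenvalues, then it is holomorphic in suitable complex coordinates, and in particular real analytic \cite[Theorem 3.3]{nij}.
\item[(c)] $K^*\ddd\chi=-\chi\,\ddd\tr L$.
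\end{itemize}

If Theorem \ref{thm:comp} holds for both factors in (a), then it holds for $L$. Indeed, the sum of regular conservation laws of the factors is regular, because their spectra are disjoint. Regular symmetries can be normalised to vanish at $\mathsf p$. A symmetry with $M(\mathsf p)=0$ has derivative $\sum\ddd h_i\otimes L^{n-i}$ at $\mathsf p$, so it is regular exactly when this derivative is injective, and this property passes to direct sums.

Factors without real eigenvalues are covered by (b) and the analytic version of Theorem \ref{thm:comp}, which is \cite[Theorem 1.1]{nij3}. The case $n=1$ is trivial. Adding a constant multiple of $\Id$ to $L$ changes neither its regular symmetries nor its regular conservation laws. Hence in this section and the next we assume that $n\ge2$ and that $L(\mathsf p)$ is a nilpotent Jordan block.

Choose coordinates $x^1,\dots,x^n$ centred at $\mathsf p$ such that $\partial_j=L^{j-1}\partial_1$ at $\mathsf p$. Near $\mathsf p$ there are unique polynomials $\Lambda_j(x,\lambda)$ in $\lambda$, of degree less than $n$, with $\partial_j=\Lambda_j(x,L)\partial_1$. We have $\Lambda_1=1$, $\Lambda_j(0,\lambda)=\lambda^{j-1}$ and $\chi(0,\lambda)=\lambda^n$. Set
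$$
\omega=\sum_{j=1}^n\Lambda_j\,\ddd x^j,\qquad V_j=\partial_j-\Lambda_j\partial_1,\quad j=2,\dots,n,
$$
so that $\omega(V_j)=0$. Let $\alpha$ be the coefficient of $\lambda^{n-1}$ in $\omega$. For $0\le k<n$ we have $\omega(L^k\partial_1)=\lambda^k$. Thus $\alpha$ is cyclic, and the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:Komega}
K^*\omega=\chi\,\alpha .
\end{equation}

\begin{Lemma}\label{lem:struct}
There are polynomials $a_j,c_{ij}$ in $\lambda$, with smooth real coefficients, such that
$$
V_j\chi=a_j\chi,\qquad [V_i,V_j]=\chi\,c_{ij}\,\partial_1 .
$$
The polynomials $\beta_j=a_j+\partial_1\Lambda_j$ satisfy $V_i\beta_j-V_j\beta_i=-\chi\,\partial_1c_{ij}$.
\end{Lemma}

\begin{proof}
Since $V_j=\bigl(\Lambda_j(x,L)-\Lambda_j(x,\lambda)\bigr)\partial_1$, we can write $V_j=K\eta_j$ with $\eta_j$ polynomial in $\lambda$. The first relation now follows from (c). As $K$ is Nijenhuis,
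$$
[V_i,V_j]=K\eta_{ij},\qquad \eta_{ij}=[K\eta_i,\eta_j]+[\eta_i,K\eta_j]-K[\eta_i,\eta_j].
$$
This bracket is a multiple of $\partial_1$, with coefficient $\omega(K\eta_{ij})=\chi\,\alpha(\eta_{ij})$. This is the second relation. Applying it to $\chi$, and taking its divergence, we obtain respectively
$$
V_ia_j-V_ja_i=c_{ij}\,\partial_1\chi,\qquad V_i\partial_1\Lambda_j-V_j\partial_1\Lambda_i=-\partial_1(\chi c_{ij}).
$$
The sum of these identities is the last assertion.
\end{proof}

We work with germs at the origin of smooth complex-valued functions of $(x,\lambda)\in\R^n\times\C$, and write $F\equiv G$ if $F-G$ is a smooth multiple of $\chi$. Let $\mathcal O$ be the ring of germs that are holomorphic in $\lambda$ and real for real $\lambda$. If $F\in\mathcal O$ and $F\equiv0$, then $F/\chi\in\mathcal O$ by continuity. For $W\in\mathcal O$ and small $x$ we have the real operator $W(L)=\frac1{2\pi\ii}\oint WK^{-1}\ddd\lambda$, the integral being taken over a small circle around $0$.

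\begin{Lemma}\label{lem:law}
If $W\in\mathcal O$ and $V_jW\equiv\beta_jW$ for $j=2,\dots,n$, then $W(L)^*\alpha$ is a conservation law.
\end{Lemma}

\begin{proof}
By \eqref{eq:Komega}, the form $\theta=W\,(K^{-1})^*\alpha$ equals $W\omega/\chi$. In the frame $\partial_1,V_2,\dots,V_n$,
$$
\ddd\theta(V_i,V_j)=-Wc_{ij},\qquad \ddd\theta(V_j,\partial_1)=\frac{V_jW-\beta_jW}{\chi}.
$$
So $\ddd\theta$ has no poles in $\lambda$. Therefore $(L^*)^kW(L)^*\alpha=\frac1{2\pi\ii}\oint\lambda^k\theta\,\ddd\lambda$ is closed for every $k\ge0$.
\end{proof}

The analytic core of the paper is the following statement, proved in Section \ref{sec:prop}.

\begin{Proposition}\label{prop:solve}
Let $b_2,\dots,b_n\in\mathcal O$ satisfy $V_ib_j\equiv V_jb_i$. Then there exists $w\in\mathcal O$ with
\begin{equation}\label{eq:system}
V_jw\equiv b_j,\qquad j=2,\dots,n.
\end{equation}
If all $b_j$ vanish, one can choose $w$ with $\partial_1w(0)\ne0$.
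\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Lemma \ref{lem:struct}, we can solve \eqref{eq:system} with $b_j=\beta_j$. Lemma \ref{lem:law} applies to $W=e^w$. Since $W(L)$ is invertible and $\alpha$ is cyclic, the resulting conservation law is regular.

Next take a solution $w$ of the homogeneous system with $\partial_1w(0)\neq0$. Weierstrass division with smooth parameters gives $w=R+Q\chi$, where $Q\in\mathcal O$ and $R$ is a polynomial in $\lambda$ of degree less than $n$. Both $R$ and $\lambda^n-\chi$ solve the homogeneous system, and $\partial_1w(0)=\partial_1R(0)+Q(0)\partial_1\chi(0)$. So one of them is a polynomial
$$
U=u^1\lambda^{n-1}+\dots+u^n\qquad\text{with}\quad V_jU\equiv0,\quad\partial_1U(0)\ne0 .
$$
The congruences say that $\ddd U\equiv(\partial_1U)\,\omega$. At $x=0$ this reads
$$
\ddd U=\partial_1U\cdot\sum_j\lambda^{j-1}\ddd x^j \mod\lambda^n ,
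$$
so $\ddd u^1,\dots,\ddd u^n$ are independent. Moreover, $K^*\ddd U\equiv0$ by \eqref{eq:Komega}. For small $x$ all roots of $\chi$ are close to $0$, so the polynomial $K^*\ddd U$ is divisible by $\chi$. Its degree is at most $n$, hence $K^*\ddd U=\chi\,\ddd u^1$. Comparing coefficients gives \eqref{eq:comp1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Take second companion coordinates, which exist by Theorem \ref{thm:comp}, and put
\begin{equation}\label{eq:metric}
g^{ij}=\text{the coefficient of $\lambda^{n-1}$ in the remainder of $\lambda^{i+j-2}$ modulo $\chi$}.
\end{equation}
By \cite[Proposition 3.1]{app5}, for a Nijenhuis operator in second companion coordinates this is a non-degenerate contravariant metric geodesically compatible with $L$. The proof of that proposition is a computation in these coordinates and does not use analyticity.
\end{proof}

\section{Proof of Proposition \ref{prop:solve}}\label{sec:prop}

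Let $D$ denote $\partial/\partial\bar\lambda$ in the coordinates $(x,\lambda)$. It commutes with all $V_j$ and annihilates $\chi$ and all $b_j$. We first solve the problem over the plane $x^3=\dots=x^n=0$. There we write $V,\Lambda,a,b$ for $V_2,\Lambda_2,a_2,b_2$.

\begin{Lemma}\label{lem:2d}
There is a smooth germ $w$ on $\R^2\times\C$ with $Vw\equiv b$ and $Dw\equiv0$. If $b=0$, one can choose it with $\partial_1w(0)\ne0$.
\end{Lemma}

The proof combines several classical devices. Almost analytic extensions and contours avoiding the roots of a polynomial come from the proofs of the Malgrange preparation theorem by Nirenberg \cite{Nir71} and Mather \cite{mather}. Step 2 collapses real characteristics to points, as in the twistor construction of LeBrun and Mason \cite{LM}. Step 3 is a case of the construction of holomorphic curves by Nijenhuis and Woolf \cite{NW}.

\subsection{Proof of Lemma \ref{lem:2d}}

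Call a smooth germ on $\R^2\times\C$ \emph{flat} if it vanishes to infinite order on $\{\Im\lambda=0\}$. Flat germs form an ideal closed under differentiation and under division by $\Im\lambda$. By Borel's lemma, a smooth germ given for real $\lambda$ has an \emph{almost analytic} extension $h$, that is, one with $Dh$ flat. An almost analytic germ that vanishes for real $\lambda$ is flat.

We denote by $T$ the Cauchy transform on the closed unit disc. It is a bounded operator between the H\"older spaces $C^{0,1/2}\to C^{1,1/2}$ and a right inverse of the Cauchy--Riemann operator \cite[Chapter I]{vekua}.

\medskip\noindent{\bf Step 1. Solution up to flat terms.}
Since $\chi(0,\lambda)=\lambda^n$, we can fix a small real $\kappa\ne0$ such that $\lambda\mapsto\chi\bigl((-\kappa\lambda,0),\lambda\bigr)$ has non-zero $n$-th derivative at $0$. Let $m$ be the order of its zero, $1\le m\le n$. By the Malgrange preparation theorem \cite[\S 7.5]{horm}, for small real $\lambda$ and $s$,
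$$
\chi\bigl((\kappa(s-\lambda),0),\lambda\bigr)=E_0(\lambda,s)\,P(\lambda,s),
$$
where $E_0$ is smooth and non-zero, and $P$ is a monic polynomial of degree $m$ in $\lambda$ with coefficients smooth in $s$.

For real $\lambda$ the field $V$ is real and transversal to $\{x^2=0\}$. Define functions $s,E,w_0$ of $(x,\lambda)$ by $Vs=0$, $VE=aE$, $Vw_0=b$ and the initial conditions
$$
s=\lambda+x^1/\kappa,\qquad E=E_0(\lambda,s),\qquad w_0=0\qquad\text{for } x^2=0 .
$$
Then $\chi=E\,P(\lambda,s)$, since both sides solve $Vh=ah$ with the same initial values. Extend $s,E,w_0$ almost analytically to complex $\lambda$, taking $w_0=0$ if $b=0$. Extend the coefficients of $P$ almost analytically to complex $s$. Then
\begin{equation}\label{eq:flat}
Ds,\quad DE,\quad Dw_0,\quad Vs,\quad VE-aE,\quad Vw_0-b,\quad \chi/E-P(\lambda,s)\qquad\text{are flat}.
\end{equation}
Indeed, the last four germs are almost analytic and vanish for real $\lambda$.

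\medskip\noindent{\bf Step 2. The coordinates $(\lambda,s)$.}
The quotient $\Im s/\Im\lambda$ is smooth. It equals $\partial_\lambda s$ for real $\lambda$, and so equals $1$ at the origin. Define smooth real functions $y,t,\tau$, vanishing at the origin, by
\begin{equation}\label{eq:wedge}
y=\Im s,\qquad \lambda=t+\ii y(1+\tau).
\end{equation}
Differentiating $Vs=0$ in real $\lambda$ gives $V\partial_\lambda s=\partial_\lambda\Lambda\cdot\partial_1s$, which is $1/\kappa$ at the origin. Thus at the origin $V\tau\ne0$, while $Vs=0$ and $\partial_1s\ne0$. It follows that $(\Re s,y,t,\tau)$ are local coordinates on $\R^2\times\C$.

On $\{y\ne0\}$ we may therefore use $(\lambda,s)$ as coordinates. They range over a thin double wedge in $\C^2$ on which $\Im\lambda/\Im s$ is close to $1$. On this wedge, each derivative of $\tau$ with respect to $(\lambda,s)$ is bounded by a power of $1/|y|$. Consequently:
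\begin{itemize}
\item[$(*)$] After multiplication by a cut-off function equal to $1$ near the origin of $\R^2\times\C$, a flat germ extends by zero to a smooth compactly supported function of $(\lambda,s)\in\C^2$ vanishing to infinite order on $\{\Im s=0\}$. Conversely, a smooth function of $(\lambda,s)$ with this vanishing property defines a flat germ.
\end{itemize}

Since $V\bar s=Vs+2\ii y\,V\tau/(1+\tau)$, the function $V\bar s$ is $y$ times a smooth non-zero function. In the coordinates $(\lambda,s)$ set
\begin{equation}\label{eq:XY}
Y=\frac1{V\bar s}\,V=\partial_{\bar s}+\nu\,\partial_s,\qquad X=D-(D\bar s)\,Y=\partial_{\bar\lambda}+A\,\partial_s .
\end{equation}
Here $\nu=Vs/V\bar s$ and $A=Ds-\nu D\bar s$ are flat. The fields $X,Y$ map flat germs to flat germs and span the same distribution as the commuting fields $D,V$. The bracket $[X,Y]$ lies in this distribution and is a multiple of $\partial_s$, so $[X,Y]=0$.

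Everything established so far remains true if a flat germ is added to $s$.

\medskip\noindent{\bf Step 3. A choice of $s$ with $A=0$.}
Extend $A$ and $\nu$ to $\C^2$ by $(*)$. For a parameter $z\in\C$, consider the equation
$$
S=z+T\Bigl(A(\lambda,S)+\nu(\lambda,S)\,\overline{\partial_\lambda S}\Bigr)
$$
for a function $S(\lambda)$ of class $C^{1,1/2}$ on the unit disc. The second term on the right is a smooth map of this real Banach space to itself. It vanishes, together with its derivative, at every real constant $S$. By the implicit function theorem, for small $z$ there is a unique small solution $S(\cdot,z)$. It depends smoothly on $z$, and $S(\cdot,z)=z$ for real $z$. It satisfies
\begin{equation}\label{eq:S}
\partial_{\bar\lambda}S=A(\lambda,S)+\nu(\lambda,S)\,\overline{\partial_\lambda S},
\end{equation}
which is elliptic because $\nu(\lambda,S)$ is small. Interior Schauder estimates, applied to \eqref{eq:S} and successively to its derivatives in the parameter, show that $S$ is smooth in $(\lambda,z)$ near the origin.

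We have $\Im S=O(|\Im z|)$ uniformly on the disc. The integral equation then gives $S-z=O(|\Im z|^N)$ for every $N$, so $S-z$ vanishes to infinite order on $\{\Im z=0\}$. Hence the relation $s=S(\lambda,z)$ defines $z$ as a smooth function of $(\lambda,s)$, and $z-s$ is a flat germ. By \eqref{eq:S}, the field $\partial_{\bar\lambda}$ of the coordinates $(\lambda,z)$ equals $X+\overline{\partial_\lambda S}\,Y$, and so lies in the span of $D$ and $V$.

We now replace $s$ by $z$, keep the letter $s$, and redefine \eqref{eq:wedge} and \eqref{eq:XY} accordingly. Within the span of $D$ and $V$, the field $X$ is characterised by $X\bar\lambda=1$ and $X\bar s=0$. Together with $[X,Y]=0$ this gives
$$
X=\partial_{\bar\lambda},\qquad X\nu=0 .
$$
In particular, for flat $h$ the equation $Xv=h$ has a flat solution: extend $h$ by $(*)$ and convolve it with $1/(\pi\lambda)$ in the variable $\lambda$.

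\medskip\noindent{\bf Step 4. Reduction to data holomorphic in $\lambda$.}
By \eqref{eq:flat} and the relations $D\chi=0$, $V\chi=a\chi$, we have $X(\chi/E)=h\,\chi/E$ with $h$ flat. Take a flat $v_0$ with $Xv_0=h$ and put $\rho=e^{-v_0}\chi/E$. Then
\begin{equation}\label{eq:rho}
\rho\equiv0,\qquad X\rho=0,\qquad \rho-P(\lambda,s)\ \text{ is flat}.
\end{equation}

For $w=w_0+v$, the equations $Dw=0$, $Vw=b$ take the form $Xv=\phi_1$, $Yv=\phi_2$, where
$$
\phi_2=\frac{b-Vw_0}{V\bar s},\qquad\phi_1=-Dw_0-(D\bar s)\,\phi_2
$$
are flat. The identity $D(b-Vw_0)=V(-Dw_0)$ becomes $X\phi_2=Y\phi_1$. Choose a flat $v_1$ with $Xv_1=\phi_1$, taking $v_1=0$ if $b=0$. Then $F=\phi_2-Yv_1$ is flat and $XF=0$. It suffices to find a smooth germ $v_2$ and a flat germ $Q'$ such that
\begin{equation}\label{eq:goal}
Xv_2=0,\qquad Yv_2=F+\rho\,Q' .
\end{equation}
Indeed, $w=w_0+v_1+v_2$ then satisfies $Vw-b=(V\bar s)\rho Q'$ and $Dw=(D\bar s)\rho Q'$ for $y\ne0$, and hence everywhere by continuity.

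\medskip\noindent{\bf Step 5. Division by $\rho$.}
For fixed $s$, the function $\rho$ is defined only on a rectangle in the $\lambda$-plane of height comparable to $|y|$. As $s$ varies, zeros of $\rho$ may enter and leave this rectangle. The next lemma shows that division is nevertheless possible.

\begin{Lemma}\label{lem:div}
Every flat germ $G$ with $XG=0$ can be written as
$$
G=\sum_{j=0}^{m-1}G_j(s)\,\lambda^j+\rho\,Q,
$$
where $Q$ is flat and the $G_j$ are smooth and vanish to infinite order on $\{\Im s=0\}$.
\end{Lemma}

\begin{proof}
We use the coordinates $(s,t,\tau)$, with $s$ small and $y\ne0$. Call a smooth function \emph{tempered} if each of its derivatives is $O(|y|^{-N})$ for some $N$, and \emph{rapidly decreasing} if each of its derivatives is $O(|y|^N)$ for all $N$; derivatives of order zero are included. The letter $c$ denotes positive constants independent of $s$.

Fix small numbers $0<\varepsilon_0<\dots<\varepsilon_m$. Let $C_k$ be the boundary of the square $|t|,|\tau|\le\varepsilon_k$, and let $\Gamma_k=\Gamma_k(s)$ be its image in the $\lambda$-plane under \eqref{eq:wedge}, oriented positively. These $m+1$ contours are at distance at least $c|y|$ from one another, while $P(\cdot,s)$ has $m$ roots. So for each $s$ there is $k$ with $|P|\ge c|y|^m$ on $\Gamma_k$. Thus the functions
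$$
\Phi_k(s)=y^{2m}\int_{C_k}|P|^{-2}\,\ddd\ell\ \in(0,\infty],
$$
where $\ddd\ell$ is arc length in the $(t,\tau)$-plane, satisfy $\min_k\Phi_k\le B$ for a constant $B$. Since $P$ is uniformly bounded and Lipschitz along $C_k$, the integral is at least $c/\min_{C_k}|P|$. Hence $\Phi_k$ is continuous with values in $(0,\infty]$, and on the open set $\Omega_k=\{\Phi_k<3B\}$ we have
\begin{equation}\label{eq:lower}
|P|\ge c\,y^{2m}\quad\text{on }\Gamma_k .
\end{equation}
In particular, $\Phi_k$ is tempered on $\Omega_k$. Take a smooth $\vartheta\ge0$ equal to $1$ on $[0,B]$ and to $0$ on $[2B,\infty]$. The functions $\psi_k(s)=\vartheta(\Phi_k)/\sum_i\vartheta(\Phi_i)$ form a tempered partition of unity on $\{y\ne0\}$, subordinate to the sets $\Omega_k$.

Let $s\in\Omega_k$. For small $|y|$, \eqref{eq:rho} and \eqref{eq:lower} give $|\rho-P|<|P|/2$ on $\Gamma_k$. By Rouch\'e's theorem, $\rho(\cdot,s)$ has at most $m$ zeros inside $\Gamma_k$, and their number is locally constant in $s$. Let $P_k(\lambda,s)$ be the monic polynomial with these zeros. Their power sums $\frac1{2\pi\ii}\oint_{\Gamma_k}\zeta^j\rho'(\zeta)\rho(\zeta)^{-1}\ddd\zeta$ are tempered, as one sees by parametrising $\Gamma_k$ by $C_k$. So the coefficients of $P_k$ are tempered. The derivative $\rho'=\partial_t\rho$ is bounded, so by \eqref{eq:lower} the zeros are at distance at least $cy^{2m}$ from $\Gamma_k$. Hence $1/P_k$, like $1/\rho$, is tempered along $\Gamma_k$.

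Suppressing $s$ in the notation, put
$$
R_k(\lambda)=\frac1{2\pi\ii}\oint_{\Gamma_k}\frac{G(\zeta)}{P_k(\zeta)}\,\frac{P_k(\zeta)-P_k(\lambda)}{\zeta-\lambda}\,\ddd\zeta .
$$
This is the remainder of $G$ modulo $P_k$. It has degree less than $m$, and its coefficients are rapidly decreasing on $\Omega_k$. The function $Q_k=(G-R_k)/\rho$ is holomorphic inside $\Gamma_k$, so
$$
Q_k(\lambda)=\frac1{2\pi\ii}\oint_{\Gamma_k}\frac{G(\zeta)-R_k(\zeta)}{\rho(\zeta)\,(\zeta-\lambda)}\,\ddd\zeta .
$$
For $|t|,|\tau|<\varepsilon_0/2$ we have $|\zeta-\lambda|\ge c|y|$, and so $Q_k$ is rapidly decreasing there. Finally,
$$
G=\sum_k\psi_kR_k+\rho\sum_k\psi_kQ_k .
$$
The coefficients of the first sum, and the second sum, are rapidly decreasing on $\{y\ne0\}$. They therefore extend by zero to smooth functions vanishing to infinite order on $\{y=0\}$.
\end{proof}

\noindent{\bf Step 6. An elliptic system.}
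Apply Lemma \ref{lem:div} to $F$ and to $\nu\lambda^j$, $j=0,\dots,m-1$. Modulo flat multiples of $\rho$,
$$
F=\sum_{i=0}^{m-1}F_i(s)\lambda^i,\qquad\nu\lambda^j=\sum_{i=0}^{m-1}N_{ij}(s)\lambda^i .
$$
Therefore $v_2=\sum_{j=0}^{m-1}q_j(s)\lambda^j$ satisfies \eqref{eq:goal} as soon as the vector $q=(q_j)$ is a smooth solution of
\begin{equation}\label{eq:elliptic}
\partial_{\bar s}q+N(s)\,\partial_sq=\mathbf F(s),\qquad N=(N_{ij}),\quad\mathbf F=(F_i).
\end{equation}
This is a determined system with smooth coefficients on a full neighbourhood of $0\in\C$. It is elliptic near $0$, since $N(0)=0$.

After rescaling $s$, we may assume that $N$ is as small as we wish in $C^{0,1/2}$ on the unit disc. Then
$$
q=(s,0,\dots,0)^\top+T(\mathbf F-N\partial_sq)
$$
has a solution in $C^{1,1/2}$ by the contraction principle. It solves \eqref{eq:elliptic} and is smooth inside the disc by elliptic regularity.

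If $b=0$, then $\mathbf F=0$ and $w=v_2$. In this case $q$ is $C^1$-close to $(s,0,\dots,0)^\top$, so $\partial_sq_0(0)\neq0$, while $\partial_{\bar s}q_0(0)=0$ by \eqref{eq:elliptic}. Hence $\partial_1w(0)=\partial_sq_0(0)\,\partial_1s(0)\ne0$. Lemma \ref{lem:2d} is proved. \qed

\subsection{Extension to dimension $n$}\label{sec:ext}

Put $V_1=D$ and $b_1=0$. Then $V_i\chi\equiv0$, $[V_i,V_j]\equiv0$ and $V_ib_j\equiv V_jb_i$ for all $i,j\ge1$. We construct, by induction on $k$, a smooth germ $w$ on $\{x^{k+1}=\dots=x^n=0\}$ with $V_jw\equiv b_j$ for $j\le k$. For $k=2$ this is Lemma \ref{lem:2d}.

Let $k\ge3$ and suppose that $w$ has been constructed for $x^k=0$. The function $\Im\Lambda_k$ vanishes for real $\lambda$, and $\Im\Lambda_2$ is $\Im\lambda$ times a smooth non-zero function. So $r=-\Im\Lambda_k/\Im\Lambda_2$ is smooth, and
$$
Z=V_k+rV_2
$$
is a \emph{real} vector field transversal to $\{x^k=0\}$. Extend $w$ by solving $Zw=b_k+rb_2$. The errors $e_j=V_jw-b_j$ satisfy $e_k=-re_2$ and $V_ie_j\equiv V_je_i$. Hence for $j<k$,
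$$
Ze_j\equiv V_je_k+rV_je_2=-(V_jr)\,e_2 ,
$$
that is, $Ze_j+(V_jr)e_2=\chi G_j$ with smooth $G_j$. By the induction hypothesis, $e_j=\chi\tilde e_j$ on $\{x^k=0\}$ with smooth $\tilde e_j$. Extend the $\tilde e_j$ as solutions of the linear system of ordinary differential equations
$$
Z\tilde e_j+(a_k+ra_2)\,\tilde e_j+(V_jr)\,\tilde e_2=G_j,\qquad j<k .
$$
Then $(e_j)$ and $(\chi\tilde e_j)$ solve the same Cauchy problem along $Z$, so they coincide. Thus $e_j\equiv0$ for $j<k$, and also $e_k=-re_2\equiv0$. This completes the induction.

We have obtained a smooth solution of \eqref{eq:system} with $Dw=\chi G$ for some smooth $G$. Using the Cauchy transform in $\lambda$, find a smooth germ $H$ with $DH=G$ and $H(0)=0$. Replacing $w$ by $w-\chi H$ makes it holomorphic in $\lambda$ and preserves both \eqref{eq:system} and $\partial_1w(0)$. In the homogeneous case, multiply $w$ by a constant so that $\partial_1w(0)=1$. Then $\frac12\bigl(w(x,\lambda)+\overline{w(x,\bar\lambda)}\bigr)$ is the required solution in $\mathcal O$. Proposition \ref{prop:solve} is proved. \qed

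\begin{Remark}\label{rem:real}
If $\lambda$ is restricted to real values, then $V_k$ itself is real. The same induction, with $r=0$ and without $V_1$, can then be started from the $x^1$-axis. It gives a smooth real solution of \eqref{eq:system} near the origin of $\R^n\times\R$ with arbitrarily prescribed smooth real values for $x^2=\dots=x^n=0$.
\end{Remark}

\section{Proof of Theorem \ref{thm:all}}

The operator $M=g^{-1}\tilde g$ is $g$-self-adjoint, and $L$ is $\tilde g$-self-adjoint exactly when $LM=ML$. So we may assume that $L$ and $M$ commute. Put
$$
B(\xi,\eta,\zeta)=g\bigl(\langle L,M\rangle(\xi,\eta),\zeta\bigr).
$$
By \cite[Remark 4.1]{app5}, which does not assume $\gl$-regularity, $\tilde g$ is geodesically compatible with $L$ if and only if $B(\xi,\eta,\xi)=0$ for all $\xi,\eta$. We have to show that this condition forces $B=0$.

\begin{Lemma}
The tensor $B$ is symmetric in its last two arguments.
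\end{Lemma}

\begin{proof}
Expressing the brackets through $\nabla$, we get
$$
\langle L,M\rangle(\xi,\eta)=(\nabla_{M\eta}L)\xi-M(\nabla_\eta L)\xi+L(\nabla_\xi M)\eta-(\nabla_{L\xi}M)\eta .
$$
Substitute $L\nabla_\xi M=\nabla_\xi(LM)-(\nabla_\xi L)M$ and apply \eqref{eq:compat} to the three terms containing $\nabla L$. The result is
$$
B(\xi,\eta,\zeta)=g\bigl((\nabla_\xi(LM)-\nabla_{L\xi}M)\eta,\zeta\bigr)-l(M\zeta)\,g(\xi,\eta)-l(M\eta)\,g(\xi,\zeta).
$$
This is symmetric in $\eta$ and $\zeta$, because $M$ and $LM$ are $g$-self-adjoint.
\end{proof}

Suppose that $B$ is also skew-symmetric in its first and third arguments. Then a cyclic permutation of the arguments changes the sign of $B$. Applying it three times gives $B=-B$, so $B=0$. \qed

\section{Proof of Theorem \ref{thm:curves}}

{\bf (i) $\Rightarrow$ (ii).} We first solve the Cauchy problem for conservation laws.

\begin{Lemma}\label{lem:cauchy}
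Assume {\rm(i)}. Let $\gamma$ be a germ of a curve with cyclic velocity and let $\theta$ be a smooth field of cyclic covectors along $\gamma$. Then there is a conservation law equal to $\theta$ along $\gamma$.
\end{Lemma}

\begin{proof}
Under the splitting (a) of Section \ref{sec:main}, the components of $\dot\gamma$ and $\theta$ are cyclic for the factors. So we may again assume that $n\ge2$ and that $L(\gamma(0))$ is nilpotent. Choose the coordinates of Section \ref{sec:main} so that $\gamma$ is the $x^1$-axis. Along $\gamma$ we have $\theta=W_0(L)^*\alpha$, where $W_0(x^1,\lambda)$ is a polynomial in $\lambda$ of degree less than $n$ that does not vanish at the origin. Changing the sign of $\theta$ if necessary, we assume that it is positive there.

By Remark \ref{rem:real}, for real $\lambda$ there is a solution of $V_jw\equiv\beta_j$ equal to $\log W_0$ on the axis. The Malgrange division theorem \cite[\S 7.5]{horm} gives $e^w=W+Q\chi$ with $Q$ smooth and $W$ a polynomial in $\lambda$ of degree less than $n$ with smooth real coefficients. The polynomials $V_jW-\beta_jW$ are smooth multiples of $\chi$ for real $\lambda$ near $0$. For small $x$ all roots of $\chi$ are real and close to $0$, so these polynomials are divisible by $\chi$. For the same reason $W=W_0$ on the axis. It remains to apply Lemma \ref{lem:law}.
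\end{proof}

Apply Lemma \ref{lem:cauchy} to the covector defined by $\theta(L^{k-1}\dot\gamma)=\delta^k_n$, $k=1,\dots,n$. The resulting conservation law is regular. In the corresponding second companion coordinates, $\dot\gamma=\partial/\partial u^n$. The metric \eqref{eq:metric} has $g^{1j}=\delta^j_n$, so $\partial/\partial u^n$ is the gradient of $u^1$ and has constant square $g^{11}$. Integral curves of such a gradient field are geodesics, so $\gamma$ is a geodesic.

\medskip\noindent{\bf (ii) $\Rightarrow$ (i).}
Suppose that $L$ has a non-real eigenvalue somewhere. Algebraically generic points are dense, so near some point $\mathsf p$ there is a smooth non-real eigenvalue $\mu$ of constant multiplicity. Let $\mathcal H$ be the algebra of germs at $\mathsf p$ of complex functions $\psi$ with $L^*\ddd\psi=\mu\,\ddd\psi$. Dividing (c) by $\chi$ and taking the residue at $\lambda=\mu$, we see that $\mu\in\mathcal H$.

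If $M=\sum h_iL^{n-i}$ is a strong symmetry, then its eigenvalue $\varrho=\sum h_i\mu^{n-i}$ also lies in $\mathcal H$. Indeed, since $\mathcal L_{L\xi}L=L\,\mathcal L_\xi L$, we have
$$
0=\langle L,M\rangle(\xi,\cdot)=L\,\mathcal L_\xi M-\mathcal L_{L\xi}M=\sum_i\bigl(\ddd h_i(\xi)L-\ddd h_i(L\xi)\,\Id\bigr)L^{n-i}.
$$
Applying this to a $\mu$-eigenvector shows that $L^*-\mu$ annihilates $\sum\mu^{n-i}\ddd h_i$. This form differs from $\ddd\varrho$ by a multiple of $\ddd\mu$.

Let $\gamma(t)$ be a curve with cyclic velocity and $\gamma(0)=\mathsf p$. Take a surface containing $\gamma$ and tangent to $L\dot\gamma(0)$. Let $\theta$ be a non-vanishing complex $1$-form with $L^*\theta=\mu\theta$; it is unique up to a factor. We have $\theta(\dot\gamma)\ne0$ and $\theta(L\dot\gamma)=\mu\,\theta(\dot\gamma)$ with $\mu\notin\R$. So near $\mathsf p$ the surface has a complex structure for which $\theta$ is of type $(1,0)$, and all functions from $\mathcal H$ are holomorphic on it. In particular, a function from $\mathcal H$ that vanishes at $\gamma(t)$ for $t\le0$ vanishes at $\gamma(t)$ for all small $t$.

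Choose a smooth $\varphi$ with $\varphi(t)=t$ for $t\le0$ and $\varphi'(t)>1$ for $t>0$. By (ii), $\gamma$ and $\gamma\circ\varphi$ are geodesics of compatible metrics $g$ and $\tilde g=gM$. By Theorem \ref{thm:all}, $M$ is a strong symmetry. Along a geodesic of a compatible metric, the polynomial
$$
I(\lambda)=g\bigl(\adj(\lambda\,\Id-L)\dot\gamma,\dot\gamma\bigr)
$$
has constant coefficients \cite{MT,eqm}; here $\adj$ denotes the adjugate. Let $\tilde I$ be the same polynomial for $\tilde g$ and $\gamma\circ\varphi$. The image of $\adj(\mu\,\Id-L)$ is the $\mu$-eigenline, so
$$
\tilde I(\mu)=\varphi'(t)^2\,\varrho\,I(\mu)\qquad\text{at the point }\gamma(\varphi(t)).
$$
Here $\varrho\ne0$ since $M$ is invertible. Also $I(\mu)\ne0$: the symmetric form $g(\adj(\mu\,\Id-L)\,\cdot\,,\cdot)$ has rank one, and its kernel, the image of $\mu\,\Id-L$, contains no cyclic vector. Thus
$$
\frac{\tilde I(\mu)}{\varrho\,I(\mu)}-1\in\mathcal H
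$$
vanishes at $\gamma(t)$ for $t\le0$ but not for $t>0$. This contradiction completes the proof. \qed

\end{document}
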